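\documentclass[a4paper, 12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\dic}{\vec{\chi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{An exponential lower bound for the\\ Erd\H{o}s--Neumann-Lara problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
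The dichromatic number of a graph is the least $k$ such that each of its orientations has a vertex partition into $k$ sets containing no directed cycle.
In 1979, Erd\H{o}s and Neumann-Lara conjectured that, for some function $f$, every graph with chromatic number at least $f(k)$ has dichromatic number at least $k$.
Tournaments show that $f(k)=\Omega(k\log k)$, and this order of magnitude is known to be correct for the fractional version of the problem.
We show that $f$, if it exists, grows at least exponentially: for every $\ell$, there is a graph with chromatic number $2^\ell$ and dichromatic number at most $3\ell+1$.

{\bf MS Classification: 05C15, 05C20}
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices of a digraph is \emph{acyclic} if it contains no directed cycle. Following Neumann-Lara~\cite{NL82}, a \emph{$k$-coloring} of a digraph $D$ is a partition of its vertices into at most $k$ acyclic sets, and the \emph{dichromatic number} $\dic(D)$ is the least $k$ for which such a partition exists. For an undirected graph $G$, we write $\dic(G)$ for the maximum of $\dic(D)$ over all orientations $D$ of $G$, and $\chi(G)$ for the usual chromatic number.

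An independent set is acyclic in every orientation, so $\dic(G)\le\chi(G)$. One of the oldest problems on digraph coloring asks for a converse. Let $f(k)$ be the least positive integer such that every graph $G$ with $\chi(G)\ge f(k)$ satisfies $\dic(G)\ge k$, and let $f(k)=\infty$ if there is none. Erd\H{o}s and Neumann-Lara~\cite{Erd79} conjectured that $f(k)$ is always finite. We have $f(1)=1$ and $f(2)=3$, and the conjecture is open for every $k\ge3$.

For complete graphs, the problem amounts to finding the order $n_k$ of a smallest tournament with dichromatic number $k$. Neumann-Lara~\cite{NL94} showed that $n_3=7$ and $n_4=11$, and Bellitto, Bousquet, Kabela and Pierron~\cite{BBKP} showed that $n_5=19$. In general, $n_k=\Theta(k\log k)$~\cite{EM64,Erd79}. Clearly $f(k)\ge n_k$, and to our knowledge no lower bound of larger order has been found.

The available results suggest that complete graphs might be close to the worst case. Mohar and Wu~\cite{MW16} proved that a graph with fractional chromatic number $t$ has dichromatic number at least $t/(4\log_2(2et^2))$, which matches $\dic(K_t)$ up to a constant factor. Kneser graphs and Borsuk graphs are the standard graphs whose chromatic number far exceeds their fractional chromatic number. Harutyunyan and Puig i Surroca~\cite{HP23} showed that, complete graphs aside, their dichromatic number is even linear in their chromatic number. This raises the following question.

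\begin{question}\label{question}
Does $f(k)$ have the same order of magnitude as $n_k$? Is it at least bounded by a polynomial in $k$?
\end{question}

We answer both parts in the negative, by showing that the dichromatic number can be logarithmic in the chromatic number.

\begin{theorem}\label{thm:main}
For every integer $\ell\ge0$, there is a graph $G$ with $\chi(G)=2^\ell$ and $\dic(G)\le 3\ell+1$. Consequently, $f(k)>2^{\lfloor (k-2)/3\rfloor}$ for every $k\ge2$.
\end{theorem}

In fact, such graphs can be required to map to any prescribed graph. In particular, they can be chosen without short odd cycles.

\begin{theorem}\label{thm:lift}
For every graph $H$, there is a graph $G$ with a homomorphism to $H$ such that
\[
\chi(G)=\chi(H)\qquad\text{and}\qquad \dic(G)\le 3\lceil\log_2\chi(H)\rceil+1 .
\]
\end{theorem}

Section~\ref{sec:tools} collects our tools. In Section~\ref{sec:windows}, we show how to choose one acyclic set in each orientation of a suitable graph so that any $m$ of the chosen sets have an intersection of large chromatic number. We use this in Section~\ref{sec:doubling} to double the chromatic number while adding at most three to the dichromatic number. Both theorems are derived in Section~\ref{sec:answer}.

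The doubling starts from two graphs $X$ and $Y$ with dichromatic number at most $k$. We add edges between them, so that their chromatic numbers add up although the same $k$ colors can be used on both sides in every orientation. Here is an outline.
\begin{enumerate}
\item The graph $X$ comes with a family of vertex sets, called \emph{windows}. Every orientation has an acyclic window, and any $m$ windows have an intersection with chromatic number $\chi(X)$. We spend one new color on an acyclic window.
\item The graph $Y$ maps to a Borsuk graph on a sphere. We assign an equator to each window, in general position. Each vertex of $Y$ is then close to only a few equators, and we attach it inside the intersection of the corresponding windows.
\item Away from the equator of the chosen window, $Y$ is bipartite, and we spend two new colors there. Close to this equator, the vertices of $Y$ have all their neighbors in $X$ inside the window, so they can reuse the $k$ old colors.
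\item To iterate, we need windows in the new graph. We obtain them by assembling many copies of $X$ and $Y$ with the help of Ramsey's theorem, and then applying Section~\ref{sec:windows}.
\end{enumerate}

\paragraph{The conjecture itself.}
Each doubling uses three new colors, so we do not decide whether $f(k)$ is finite. What we show is that no proof of the conjecture can give a subexponential bound, and that the theorem of Mohar and Wu fails by an exponential margin for the ordinary chromatic number.

\paragraph{Related work.}
Aboulker, Havet, Pirot and Schabanel~\cite{AHPS} showed that every $n$-vertex graph $G$ satisfies $\dic(G)=\Omega(\chi(G)/\log n)$. The graphs of Theorem~\ref{thm:main} are therefore necessarily large, and we make no attempt to control their order. The analogue of the conjecture for uncountable graphs was studied by Soukup~\cite{Sou16}. Two other old problems on graphs of large chromatic number, due to Erd\H{o}s and Hajnal and to El-Zahar and Erd\H{o}s, have recently received negative answers, see~\cite{NW26,LM26}. We do not use these results.

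Several of our ingredients are classical. Borsuk graphs were introduced by Erd\H{o}s and Hajnal~\cite{EH67}, and general position is used as in Greene's proof of Kneser's conjecture~\cite{Gre02}. Reading a coloring of a product as a coloring of one factor by maps on the other goes back to El-Zahar and Sauer~\cite{ES85}. Attaching a copy of a graph to each edge of a highly chromatic hypergraph is the idea of Tutte's construction~\cite{Des54}. Finally, Section~\ref{sec:windows} relies on digraphs built by Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHL15} from a theorem of Haight~\cite{Hai73}.

\section{Tools}\label{sec:tools}

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A \emph{$q$-labeling} of a set is any map on this set taking at most $q$ values. Adjacent vertices may receive the same label.

We first introduce the property that certifies our lower bounds on the chromatic number. An \emph{$H$-graph} is a graph $G$ together with a homomorphism $p\colon G\to H$. We say that a vertex $v$ \emph{lies over} $p(v)$ and that an edge $uv$ lies over $p(u)p(v)$. Induced subgraphs and disjoint unions of $H$-graphs are again $H$-graphs. Given a labeling $c$ of $V(G)$, a \emph{$c$-cover of $H$} is a set $R\subseteq V(G)$ such that
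\begin{itemize}
\item every vertex of $H$ has a vertex of $R$ over it, and every edge of $H$ has an edge of $G[R]$ over it;
\item any two vertices of $R$ over the same vertex of $H$ have the same label.
\end{itemize}
A set $S\subseteq V(G)$ is \emph{$q$-faithful} if it contains a $c$-cover of $H$ for every $q$-labeling $c$ of $V(G)$. This property depends only on the $H$-graph $G[S]$, and it passes to supersets of $S$.

\begin{lemma}\label{lem:chi}
If $G$ is an $H$-graph and $V(G)$ is $\chi(H)$-faithful, then $\chi(G)=\chi(H)$.
\end{lemma}

\begin{proof}
The homomorphism gives $\chi(G)\le\chi(H)$. Hence a proper coloring $c$ of $G$ with $\chi(G)$ colors is a $\chi(H)$-labeling, and there is a $c$-cover $R$ of $H$. Give each vertex of $H$ the common color of the vertices of $R$ over it. This coloring is proper since every edge of $H$ has an edge of $G[R]$ over it. Thus $\chi(H)\le\chi(G)$.
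\end{proof}

Next, we need highly chromatic graphs that can be made bipartite in many ways, with each vertex being deleted only a few times. We obtain them from the Lusternik--Schnirelmann--Borsuk theorem.

\begin{theorem}[see \cite{Mat03}]\label{thm:LSB}
If the unit sphere $\mathbb{S}^d\subseteq\mathbb{R}^{d+1}$ is covered by at most $d+1$ open sets, then one of them contains two antipodal points.
\end{theorem}

\begin{lemma}\label{lem:borsuk}
For every integer $d\ge1$ and every finite set $\Omega$, there are a graph $B$ with $\chi(B)>d$ and sets $C_\omega\subseteq V(B)$, for $\omega\in\Omega$, such that each $B-C_\omega$ is bipartite and each vertex of $B$ belongs to $C_\omega$ for at most $d$ indices $\omega$.
\end{lemma}

\begin{proof}
Choose unit vectors $u_\omega\in\mathbb{R}^{d+1}$, any $d+1$ of which are linearly independent. For any $d+1$ of them, the maximum of the numbers $|\langle x,u_\omega\rangle|$ is a positive continuous function of $x\in\mathbb{S}^d$. By compactness, there is $\varepsilon\in(0,1)$ such that every $x\in\mathbb{S}^d$ satisfies $|\langle x,u_\omega\rangle|<\varepsilon$ for at most $d$ indices $\omega$.

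Let $V(B)$ be a finite subset of $\mathbb{S}^d$ such that the open balls of radius $\varepsilon/2$ around its points cover $\mathbb{S}^d$. Join $x$ and $y$ whenever $\|x+y\|<\varepsilon$; this creates no loop. Let $C_\omega$ be the set of $x\in V(B)$ with $|\langle x,u_\omega\rangle|<\varepsilon$. If $x,y\notin C_\omega$ and $\langle x,u_\omega\rangle$ and $\langle y,u_\omega\rangle$ have the same sign, then $\|x+y\|\ge2\varepsilon$. Hence $B-C_\omega$ is bipartite.

Suppose that $B$ has a proper coloring with $d$ colors. Grouping the balls by the color of their center gives a cover of $\mathbb{S}^d$ by $d$ open sets. By Theorem~\ref{thm:LSB}, there are a point $z$ and vertices $x,y$ of the same color with $\|x-z\|<\varepsilon/2$ and $\|y+z\|<\varepsilon/2$. Then $x$ and $y$ are adjacent, a contradiction.
\end{proof}

The following product version of Ramsey's theorem will tell us how to assemble copies of our graphs.

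\begin{theorem}[see \cite{GRS90}]\label{thm:ramsey}
For all positive integers $r,n,a_0,\dots,a_j$, there is an integer $N$ such that every $r$-labeling of $\binom{[N]}{a_0}\times\dots\times\binom{[N]}{a_j}$ is constant on $\binom{U_0}{a_0}\times\dots\times\binom{U_j}{a_j}$ for some sets $U_0,\dots,U_j\subseteq[N]$ of size $n$.
\end{theorem}

Fix an integer $w\ge1$, and let $\cI\subseteq W^w$ be a family of $w$-tuples on a finite set $W$. A \emph{signing} of $\cI$ is a map $\sigma\colon\cI\to\{-,+\}^w$. A subfamily $\cJ\subseteq\cI$ is \emph{consistent} with $\sigma$ if there is a \emph{height function} $\eta\colon W\to\mathbb{R}$ such that every $I=(i_1,\dots,i_w)\in\cJ$ satisfies
\[
\eta(i_e)<\eta(i_{e'})\qquad\text{whenever $\sigma(I)_e=-$ and $\sigma(I)_{e'}=+$.}
\]
We say that $\cI$ is \emph{$(r,0)$-robust} if, for every $r$-labeling of $W$, some tuple of $\cI$ has the same label on all its entries. For $m\ge1$, it is \emph{$(r,m)$-robust} if every signing of $\cI$ admits a consistent subfamily that is $(r,m-1)$-robust. These properties are not affected by enlarging $W$.

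\begin{lemma}\label{lem:robust}
For all integers $w,r\ge1$ and $m\ge0$, there is an $(r,m)$-robust family of $w$-tuples.
\end{lemma}

\begin{proof}
The \emph{product} of two families on sets $W$ and $W'$ is the family on $W\times W'$ formed by the tuples $((i_1,i'_1),\dots,(i_w,i'_w))$, where $(i_1,\dots,i_w)$ is in the first family and $(i'_1,\dots,i'_w)$ is in the second. Let $\cL_n$ be the family of strictly increasing $w$-tuples on $[n]$. For $\rho\in\{-,+\}^w$, let $\cP_n^\rho$ be the family of tuples obtained by choosing $a<b$ in $[n]$, and writing $a$ where $\rho$ has a minus sign and $b$ where it has a plus sign. A \emph{box} of length $j$ and order $n$ is a family of the form
\[
\cL_n\times\cP_n^{\rho_1}\times\dots\times\cP_n^{\rho_j}
\]
on $[n]^{j+1}$. Each element of $\binom{[n]}{w}\times\binom{[n]}{2}^j$ defines a tuple of this box, and all its tuples arise in this way.

We prove by induction on $m$ that, for every $j\ge0$, there is $N>w$ such that all boxes of length $j$ and order $N$ are $(r,m)$-robust. For $m=0$, we apply Theorem~\ref{thm:ramsey} with $a_0=\dots=a_j=1$. If $N$ is large, every $r$-labeling of $[N]^{j+1}$ is constant on a product of sets of size $w+1$, and such a product contains all entries of some tuple of the box.

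Let $m\ge1$, and choose $n>w$ such that all boxes of length $j+1$ and order $n$ are $(r,m-1)$-robust. Let $N$ be given by Theorem~\ref{thm:ramsey} for $2^w$ labels, sets of size $n^2$, $a_0=w$ and $a_1=\dots=a_j=2$. Consider a signing of $\cL_N\times\cP_N^{\rho_1}\times\dots\times\cP_N^{\rho_j}$. There are sets $U_0,\dots,U_j$ of size $n^2$ such that all tuples defined by their subsets have the same sign vector $\rho$. Preserving the order, identify $U_0$ with $[n]^2$ ordered lexicographically, and identify the first $n$ elements of each of $U_1,\dots,U_j$ with $[n]$. Every tuple of $\cL_n\times\cP_n^\rho$ is lexicographically increasing. Therefore our box contains a copy of
\[
(\cL_n\times\cP_n^{\rho})\times\cP_n^{\rho_1}\times\dots\times\cP_n^{\rho_j}
\]
in which every tuple has sign vector $\rho$. This subfamily is $(r,m-1)$-robust by the choice of $n$. It is also consistent with the signing: we take as height the coordinate corresponding to the factor $\cP_n^\rho$, and give arbitrary heights to the points outside the copy.
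\end{proof}

Our last tool is the following theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu.

\begin{theorem}[{\cite[Section 4]{AHL15}}]\label{thm:haight}
For all positive integers $m$ and $z$, there is a finite loopless digraph with no directed cycle of length at most $m$ in which every set of at most $z$ vertices is contained in the out-neighborhood of some vertex.
\end{theorem}

\section{Acyclic sets with faithful intersections}\label{sec:windows}

Let $G$ be an $H$-graph. For a family $\cF$ of subsets of $V(G)$, we write $\cF^{(m)}$ for the family of intersections of at most $m$ members of $\cF$, where the empty intersection is $V(G)$. We say that $\cF$ is a \emph{$(q,m)$-system} of $G$, and call its members \emph{windows}, if
\begin{itemize}
\item in every orientation of $G$, some member of $\cF$ is acyclic;
\item every member of $\cF^{(m)}$ is $q$-faithful.
\end{itemize}

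A system answers each orientation with an acyclic set, without knowing which other orientations it will be compared with. It is easier to answer the orientations one after the other, as in the following definition. A set $S\subseteq V(G)$ is \emph{$(q,0)$-deep} if it is $q$-faithful. For $m\ge1$, it is \emph{$(q,m)$-deep} if, in every orientation of $G$, it contains an acyclic $(q,m-1)$-deep set. Again, this depends only on $G[S]$, and every $(q,m)$-deep set is $q$-faithful. We show that the easier property is enough, up to taking disjoint copies.

\begin{theorem}\label{thm:windows}
Let $G$ be an $H$-graph such that $V(G)$ is $(q,m)$-deep. Then some disjoint union of copies of $G$ has a $(q,m)$-system.
\end{theorem}

\begin{proof}
We use induction on $m$. For $m=0$, the family $\{\emptyset\}$ is a $(q,0)$-system of $G$.

Let $m\ge1$, and let $S_1,\dots,S_N$ be the $(q,m-1)$-deep subsets of $V(G)$. By induction, for each $a\in[N]$, there is an integer $\nu_a\ge1$ such that the disjoint union of $\nu_a$ copies of $G[S_a]$ has a $(q,m-1)$-system. Let $G'$ be the disjoint union of $\nu_1+\dots+\nu_N$ copies of $G$. A \emph{block} is a subset of $V(G')$ obtained by choosing $a\in[N]$ and taking $S_a$ in exactly $\nu_a$ of the copies. Let $\cA$ be the set of blocks. For each $A\in\cA$, we fix a $(q,m-1)$-system $\cF_A$ of $G'[A]$. In any orientation of $G'$, each copy of $G$ has an acyclic set among $S_1,\dots,S_N$. By the pigeonhole principle,
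\begin{equation}\label{eq:block}
\text{every orientation of $G'$ has an acyclic block.}
\end{equation}

Let $D$ be the digraph given by Theorem~\ref{thm:haight} for $m$ and $z=m|\cA|$. Let $G''$ be the disjoint union of copies $G'_\varphi$ of $G'$, one for each map $\varphi\colon V(D)\to\cA$. We construct a $(q,m)$-system of $G''$.

Fix an orientation $O$ of $G''$. A non-empty set $T$ of at most $m$ vertices of $D$ is \emph{good for $O$} if there are a block $A$ and a map $\varphi$ with $\varphi(T)=\{A\}$ such that $A$ is acyclic in $G'_\varphi$. Otherwise, it is \emph{bad for $O$}. Consider pairwise disjoint non-empty sets $T_A\subseteq V(D)$ of size at most $m$, one for each $A\in\cA$. Some map $\varphi$ satisfies $\varphi(T_A)=\{A\}$ for all $A$. Applying~\eqref{eq:block} to $G'_\varphi$, we see that one of the sets $T_A$ is good. Hence a maximal collection of pairwise disjoint bad sets has fewer than $|\cA|$ members. Its union $Z(O)$ has at most $z$ vertices and meets every bad set. We choose a vertex $\alpha(O)$ of $D$ whose out-neighborhood contains $Z(O)$.

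We now define a set $F(O)\subseteq V(G'')$, copy by copy. In $G'_\varphi$, let $A=\varphi(\alpha(O))$. We take $A$ if it is acyclic in this copy, and an acyclic member of $\cF_A$ otherwise. Then $F(O)$ is acyclic in $O$. Let $\cF$ be the family of all sets $F(O)$.

It remains to check that every member of $\cF^{(m)}$ is $q$-faithful. This is clear for $V(G'')$, so consider orientations $O_1,\dots,O_j$ with $1\le j\le m$, and let $T=\{\alpha(O_1),\dots,\alpha(O_j)\}$. Since $D[T]$ has no directed cycle, one of its vertices, say $\alpha(O_1)$, has no out-neighbor in $T$. Thus $T$ is disjoint from $Z(O_1)$, so it is good for $O_1$. Let $A$ and $\varphi$ witness this. The part of $F(O_1)$ in $G'_\varphi$ is $A$, and the part of each of $F(O_2),\dots,F(O_j)$ in $G'_\varphi$ is either $A$ or a member of $\cF_A$. Therefore $F(O_1)\cap\dots\cap F(O_j)$ contains a copy of a member of $\cF_A^{(m-1)}$, and hence is $q$-faithful.
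\end{proof}

\section{Doubling the chromatic number with three colors}\label{sec:doubling}

We say that a pair $(k,\kappa)$ of positive integers is \emph{attainable} if, for every graph $H$ with $\chi(H)\le\kappa$ and all integers $q\ge1$ and $m\ge0$, there is an $H$-graph with dichromatic number at most $k$ that has a $(q,m)$-system.

\begin{theorem}\label{thm:doubling}
If $(k,\kappa)$ is attainable, then so is $(k+3,2\kappa)$.
\end{theorem}

Throughout this section, we assume that $(k,\kappa)$ is attainable, and we fix $q$, $m$ and a graph $H$ with $\chi(H)\le2\kappa$. We may assume that $\chi(H)>\kappa$. Partition $V(H)$ into $V_1$ and $V_2$ so that $H_1=H[V_1]$ and $H_2=H[V_2]$ have chromatic number at most $\kappa$. Let $g_1h_1,\dots,g_wh_w$ be the edges between the two parts, with $g_e\in V_1$ and $h_e\in V_2$. We have $w\ge1$ since $\chi(H)>\kappa$. Set $s=2^w$, $q_0=q$ and $j_0=m$. For $t\in[m]$, let
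\[
q_t=s\,q_{t-1}^{\,s}\qquad\text{and}\qquad j_t=s\,j_{t-1}+1 .
\]
Finally, let $d=q_m^{|V_2|}$. We build an $H$-graph $G$ in five steps.

\begin{enumerate}
\item Let $X$ be an $H_1$-graph with $\dic(X)\le k$ that has a $(q_m,\,wd+j_m)$-system $\cF$.

\item Let $\Omega$ be the set of $w$-tuples of members of $\cF$, and let $B$ and $(C_\omega)_{\omega\in\Omega}$ be given by Lemma~\ref{lem:borsuk} for $d$ and $\Omega$. For $b\in V(B)$, let $P(b)\subseteq V(X)$ be the intersection of all entries of all tuples $\omega$ such that $b\in C_\omega$. There are at most $d$ such tuples, so $P(b)\in\cF^{(wd)}$.

\item A \emph{transversal} is a map $\tau\colon V_1\to V(X)$ such that $\tau(g)$ lies over $g$ for each $g$. Let $Q$ be the graph whose vertices are the triples $(h,b,\tau)$, where $h\in V_2$, $b\in V(B)$ and $\tau$ is a transversal with values in $P(b)$. Two triples $(h,b,\tau)$ and $(h',b',\tau')$ are adjacent when $hh'\in E(H_2)$ and $bb'\in E(B)$. We have $\chi(Q)\le\chi(H_2)\le\kappa$. Hence there is a $Q$-graph $Y$ with $\dic(Y)\le k$ that has a $(q_m,j_m)$-system $\cG$.

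\item Let $G_0$ be obtained from the disjoint union of $X$ and $Y$ as follows. For each $y\in V(Y)$, lying over $(h,b,\tau)$ say, and each $e\in[w]$ with $h_e=h$, we add an edge between $y$ and $\tau(g_e)$. We call it a \emph{link of type $e$}. We make $G_0$ an $H$-graph by keeping the homomorphism of $X$ and sending each such vertex $y$ to $h$. The edges over $g_eh_e$ are then exactly the links of type $e$, and each vertex over $h_e$ is incident with exactly one of them.

\item Let $r=(2q)^{|V(X)|}$, and let $\cI\subseteq W^w$ be an $(r,m)$-robust family, given by Lemma~\ref{lem:robust}. Take a copy $X_i$ of $X$ for each $i\in W$ and a copy $Y_I$ of $Y$ for each $I\in\cI$, all disjoint. For each $I=(i_1,\dots,i_w)\in\cI$, each $e\in[w]$ and each link $xy$ of type $e$, join the copy of $x$ in $X_{i_e}$ to the copy of $y$ in $Y_I$. The resulting $H$-graph is $G$.
\end{enumerate}

We identify subsets of $V(X_i)$ with subsets of $V(X)$, and subsets of $V(Y_I)$ with subsets of $V(Y)$. In the same way, the edges of $G$ leaving a given copy $Y_I$ are identified with the links of $G_0$. The graph $G$ has the following two properties.

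\begin{lemma}\label{lem:color}
$\dic(G)\le k+3$.
\end{lemma}

\begin{lemma}\label{lem:deep}
The set $V(G)$ is $(q,m)$-deep.
\end{lemma}

These lemmas imply Theorem~\ref{thm:doubling}. Indeed, by Theorem~\ref{thm:windows}, some disjoint union of copies of $G$ has a $(q,m)$-system, and this union has the same dichromatic number as $G$.

\subsection{Coloring the orientations of $G$}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Fix an orientation of $G$. We use the colors $1,\dots,k+3$.

In each $X_i$, we choose an acyclic window $F_i\in\cF$ and give it color $k+1$. Since $\dic(X)\le k$, we can color $X_i-F_i$ with colors $1,\dots,k$.

Consider now a tuple $I=(i_1,\dots,i_w)\in\cI$, and let $\omega=(F_{i_1},\dots,F_{i_w})$. Let $E_I$ be the set of vertices of $Y_I$ that lie over a triple $(h,b,\tau)$ with $b\in C_\omega$. The graph $Y_I-E_I$ has a homomorphism to $B-C_\omega$, so it is bipartite, and we give colors $k+2$ and $k+3$ to its two sides. Since $\dic(Y)\le k$, we can color $Y_I[E_I]$ with colors $1,\dots,k$.

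No copy of $X$ or $Y$ contains a monochromatic directed cycle, so it suffices to show that no edge between two copies is monochromatic. Such an edge is a link of some type $e$. It joins a vertex $y$ of some $Y_I$, lying over $(h,b,\tau)$, to the vertex $x=\tau(g_e)$ of $X_{i_e}$. If $y\notin E_I$, then $y$ has color $k+2$ or $k+3$, and $x$ does not. If $y\in E_I$, then $b\in C_\omega$ for the tuple $\omega$ above, hence $x\in P(b)\subseteq F_{i_e}$. In that case $x$ has color $k+1$, and $y$ does not.
\end{proof}

\subsection{The set $V(G)$ is deep}

For $0\le t\le m$, we say that a set $U\subseteq V(Y)$ is \emph{$t$-large} if $X'\cup(Y'\cap U)$ is $q_t$-faithful in the $H$-graph $G_0$ for all $X'\in\cF^{(j_t)}$ and $Y'\in\cG^{(j_t)}$. We need two claims about $G_0$, which we prove at the end of the section.

\begin{claim}\label{claim:large}
The set $V(Y)$ is $m$-large.
\end{claim}

\begin{claim}\label{claim:split}
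Let $t\in[m]$, let $U$ be $t$-large and let $M\in\cG$. Assign a sign to each link. Then there are $\rho\in\{-,+\}^w$ and a $(t-1)$-large set $U'\subseteq U\cap M$ such that, for each $e\in[w]$, all links of type $e$ with an end in $U'$ have sign $\rho_e$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
For $0\le t\le m$, a \emph{state of level $t$} is a subset of $V(G)$ of the form
\[
S=\bigcup_{i\in W}X'_i\ \cup\ \bigcup_{I\in\cJ}U_I,
\]
where each $X'_i\subseteq V(X_i)$ belongs to $\cF^{(m-t)}$, the family $\cJ\subseteq\cI$ is $(r,t)$-robust, and each $U_I\subseteq V(Y_I)$ is $t$-large. By Claim~\ref{claim:large}, $V(G)$ is a state of level $m$. We prove by induction on $t$ that every state $S$ of level $t$ is $(q,t)$-deep.

Suppose that $t=0$, and let $c\colon V(G)\to[q]$ be a labeling. Label each $i\in W$ with the pair formed by $X'_i$ and the restriction of $c$ to $X_i$. There are at most $r$ such pairs, so some $I=(i_1,\dots,i_w)\in\cJ$ has the same pair $(X',c_X)$ on all its entries. Let $c_0$ be the labeling of $G_0$ that is given by $c_X$ on $X$, and by the restriction of $c$ to $Y_I$ on $Y$. Since $U_I$ is $0$-large and $X'\in\cF^{(m)}=\cF^{(j_0)}$, the set $X'\cup U_I$ contains a $c_0$-cover $R_0$ of $H$ in $G_0$. Let $R$ be the union of the copy of $R_0\cap V(Y)$ in $Y_I$ and the copies of $R_0\cap V(X)$ in $X_{i_1},\dots,X_{i_w}$. Every vertex and every edge of $G_0[R_0]$ has a copy in $G[R]$, and each vertex of $R$ has the label of its original. Hence $R$ is a $c$-cover of $H$ contained in $S$, and $S$ is $q$-faithful.

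Suppose now that $t\ge1$, and fix an orientation of $G$. Choose an acyclic window $F_i\in\cF$ in each $X_i$, and an acyclic window $M_I\in\cG$ in each $Y_I$. For $I\in\cJ$, give a link at $Y_I$ the sign $-$ if it is directed towards $Y_I$, and the sign $+$ otherwise. Applying Claim~\ref{claim:split} to $U_I$, $M_I$ and these signs, we get a sign vector $\sigma(I)$ and a $(t-1)$-large set $U'_I\subseteq U_I\cap M_I$. Since $\cJ$ is $(r,t)$-robust, it has an $(r,t-1)$-robust subfamily $\cJ'$ that is consistent with $\sigma$. Then
\[
S'=\bigcup_{i\in W}(X'_i\cap F_i)\ \cup\ \bigcup_{I\in\cJ'}U'_I
\]
is a state of level $t-1$ contained in $S$. By induction, it is $(q,t-1)$-deep.

It remains to see that $S'$ is acyclic. Let $\eta$ be a height function for $\cJ'$. For each $I=(i_1,\dots,i_w)\in\cJ'$, we can choose a real number $\eta(I)$ that is larger than $\eta(i_e)$ whenever $\sigma(I)_e=-$, and smaller than $\eta(i_e)$ whenever $\sigma(I)_e=+$. Give height $\eta(i)$ to the piece $X'_i\cap F_i$ and height $\eta(I)$ to the piece $U'_I$. Each piece is acyclic, and every arc between two different pieces goes strictly upwards. So $S'$ contains no directed cycle.
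\end{proof}

We finish with the two claims.

\begin{proof}[Proof of Claim~\ref{claim:large}]
Let $X'\in\cF^{(j_m)}$ and $Y'\in\cG^{(j_m)}$, and let $c\colon V(G_0)\to[q_m]$ be a labeling. We look for a $c$-cover of $H$ in $X'\cup Y'$.

Since $Y'$ is $q_m$-faithful in the $Q$-graph $Y$, it contains a $c$-cover $R_Y$ of $Q$. Let $\psi(h,b,\tau)$ be the common label of the vertices of $R_Y$ over $(h,b,\tau)$. For each $b\in V(B)$, the set $X'\cap P(b)$ belongs to $\cF^{(wd+j_m)}$, so it contains a $c$-cover $R_b$ of $H_1$. Choose a transversal $\tau_b$ with values in $R_b$. Then $(h,b,\tau_b)$ is a vertex of $Q$ for each $h\in V_2$, and we can define
\[
\psi_b\colon V_2\to[q_m],\qquad \psi_b(h)=\psi(h,b,\tau_b).
\]
There are $d$ maps from $V_2$ to $[q_m]$ and $\chi(B)>d$, so $B$ has an edge $bb'$ with $\psi_b=\psi_{b'}$.

Let $R$ consist of $R_b$ and of the vertices of $R_Y$ that lie over $(h,b,\tau_b)$ or $(h,b',\tau_{b'})$ for some $h\in V_2$. Since $\psi_b=\psi_{b'}$, any two vertices of $R$ over the same vertex of $H$ have the same label. Every vertex of $H$ has a vertex of $R$ over it. For the edges of $H$, there are three cases.
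\begin{itemize}
\item An edge of $H_1$ has an edge of $X[R_b]$ over it.
\item If $hh'$ is an edge of $H_2$, then $(h,b,\tau_b)$ and $(h',b',\tau_{b'})$ are adjacent in $Q$. An edge of $Y[R_Y]$ over this edge of $Q$ has both ends in $R$ and lies over $hh'$.
\item For the edge $g_eh_e$, take a vertex of $R_Y$ over $(h_e,b,\tau_b)$. It belongs to $R$, and its link of type $e$ ends at $\tau_b(g_e)\in R_b$.
\end{itemize}
Hence $R$ is a $c$-cover of $H$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:split}]
For $\rho\in\{-,+\}^w$, let $U_\rho$ be the set of vertices $y\in U\cap M$ such that, for each $e$, the link of type $e$ at $y$ has sign $\rho_e$ whenever it exists. Suppose that no $U_\rho$ is $(t-1)$-large. Then, for each $\rho$, there are $X'_\rho\in\cF^{(j_{t-1})}$, $Y'_\rho\in\cG^{(j_{t-1})}$ and a $q_{t-1}$-labeling $c_\rho$ of $V(G_0)$ such that
\begin{equation}\label{eq:nocover}
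X'_\rho\cup(Y'_\rho\cap U_\rho)\text{ contains no $c_\rho$-cover of $H$.}
\end{equation}
Let $X'=\bigcap_\rho X'_\rho$ and $Y'=M\cap\bigcap_\rho Y'_\rho$. Since $j_t=s\,j_{t-1}+1$, we have $X'\in\cF^{(j_t)}$ and $Y'\in\cG^{(j_t)}$.

For $v\in V(G_0)$, define $\theta(v)\in\{-,+\}^w$ as follows: $\theta(v)_e$ is the sign of the link of type $e$ at $v$ if $v$ lies over $h_e$, and $\theta(v)_e=+$ otherwise. Let $c(v)$ be the list formed by $\theta(v)$ and all the labels $c_\rho(v)$. The labeling $c$ takes at most $s\,q_{t-1}^{\,s}=q_t$ values. Since $U$ is $t$-large, $X'\cup(Y'\cap U)$ contains a $c$-cover $R$ of $H$.

For each $e$, the vertices $y\in R$ over $h_e$ all have the same value of $\theta(y)_e$, which we call $\rho_e$. For the resulting vector $\rho$, we have $R\cap V(Y)\subseteq U_\rho$, so $R\subseteq X'_\rho\cup(Y'_\rho\cap U_\rho)$. Moreover, $R$ is a $c_\rho$-cover of $H$, since $c$ determines $c_\rho$. This contradicts~\eqref{eq:nocover}.
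\end{proof}

\section{The answer to Question~\ref{question}}\label{sec:answer}

We now iterate Theorem~\ref{thm:doubling}.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The pair $(1,1)$ is attainable. Indeed, if $H$ has no edge, then $H$ itself is an $H$-graph with dichromatic number at most $1$, and $\{V(H)\}$ is a $(q,m)$-system for all $q$ and $m$. By Theorem~\ref{thm:doubling}, the pair $(3\ell+1,2^\ell)$ is attainable for every $\ell\ge0$.

Given a graph $H$, we apply this with $\ell=\lceil\log_2\chi(H)\rceil$, $q=\chi(H)$ and $m=0$. We get an $H$-graph $G$ with $\dic(G)\le3\ell+1$ such that $V(G)$ is $\chi(H)$-faithful. By Lemma~\ref{lem:chi}, we have $\chi(G)=\chi(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Theorem~\ref{thm:lift} for the complete graph on $2^\ell$ vertices. For $\ell=\lfloor(k-2)/3\rfloor$, it gives a graph with chromatic number $2^\ell$ and dichromatic number at most $k-1$, so $f(k)>2^\ell$.
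\end{proof}

By a theorem of Erd\H{o}s~\cite{Erd59}, we may also apply Theorem~\ref{thm:lift} to a graph $H$ with chromatic number $2^\ell$ and arbitrarily large girth. A homomorphism maps an odd cycle to a closed walk of the same length, and this walk contains an odd cycle. We obtain the following.

\begin{corollary}
For all integers $\ell\ge0$ and $g\ge3$, there is a graph with no odd cycle of length at most $g$, with chromatic number $2^\ell$ and with dichromatic number at most $3\ell+1$.
\end{corollary}

In Lemma~\ref{lem:color}, the two colors used away from the equators must be absent from the copies of $X$. We do not know how to share these colors between successive doublings. This leaves the following quantitative form of the conjecture of Erd\H{o}s and Neumann-Lara. By Theorem~\ref{thm:main}, a positive answer would be best possible up to the value of the constant.

\begin{question}
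Is there a constant $C$ such that every graph $G$ satisfies $\chi(G)\le C^{\,\dic(G)}$?
\end{question}

\end{document}
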